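# A short proof of the Hölder estimates for linearized Monge–Ampère equations in divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Gu, Le, Wang and Zhou recently proved interior and global Hölder estimates for the equation $\operatorname{div}(\operatorname{cof}(D^2u)Dv)=\operatorname{div}F$, where $u$ is convex and $\det D^2u$ lies between two positive constants. Their proof goes through gradient estimates for the Green's function. We prove both theorems without Green's functions. The key step is a maximum principle, obtained from the ordinary Sobolev inequality by running Stampacchia's truncation argument with respect to the measure $\Delta u\,dx$. An optional last section shows that the same idea also replaces the Caffarelli–Gutiérrez theory.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a convex domain, and let $u\in C^3(\Omega)$ be convex with
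$$0<\lambda\le\det D^2u\le\Lambda. \tag{1}$$
The cofactor matrix $U=(\det D^2u)(D^2u)^{-1}$ is positive definite and divergence-free. Write $Lv=\operatorname{div}(UDv)$. The equation $Lv=\operatorname{div}F$ is understood weakly:
$$\int UDv\cdot D\varphi\,dx=\int F\cdot D\varphi\,dx$$
for all compactly supported test functions $\varphi$. The sections of $u$ are
$$S(x,h)=\{y\in\Omega:\ u(y)<u(x)+Du(x)\cdot(y-x)+h\}.$$
A constant is *universal* if it depends only on $n,\lambda,\Lambda$.

We prove the two main theorems of [CGLWZ], which are Theorems 1.1 and 1.4 there.

**Theorem A (interior estimate).** *Write $S_t=S(x_0,t)$ and suppose that $S_{4h_0}\Subset\Omega$. Let $1\le p<\infty$ and $F\in L^\infty(S_{2h_0};\mathbb R^n)$. Let $v\in W^{1,2}_{\rm loc}(S_{2h_0})\cap L^p(S_{2h_0})$ solve $Lv=\operatorname{div}F$. Then $v$ has a representative with*
$$\|v\|_{L^\infty(S_{h_0})}+[v]_{C^\gamma(S_{h_0})}\le C\big(\|F\|_{L^\infty(S_{2h_0})}+\|v\|_{L^p(S_{2h_0})}\big).$$
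*Here $\gamma\in(0,1)$ is universal and $C=C(n,p,\lambda,\Lambda,h_0,\operatorname{diam}S_{4h_0})$.*

**Theorem B (global estimate).** *Suppose that $\partial\Omega\in C^3$ and that $\Omega$ is uniformly convex: each $z\in\partial\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$. Suppose also that $u\in C^{1,1}(\overline\Omega)$ and $u|_{\partial\Omega}\in C^3$. There is a universal $q_b>n$ with the following property.*

*Let $q>q_b$, $\sigma\in(0,1]$, $F\in L^q(\Omega;\mathbb R^n)$ and $g\in C^\sigma(\partial\Omega)$. If $v\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ solves $Lv=\operatorname{div}F$ in $\Omega$ and $v=g$ on $\partial\Omega$, then*
$$\|v\|_{C^{\gamma'}(\overline\Omega)}\le C\big(\|g\|_{C^\sigma(\partial\Omega)}+\|F\|_{L^q(\Omega)}\big).$$
*Here $\gamma'\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,q,\sigma,R,\|u\|_{C^3(\partial\Omega)}$ and the $C^3$ regularity of $\partial\Omega$.*

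### Previous results

The interior estimate for $F=0$ is due to Caffarelli and Gutiérrez [CG]. For $F\neq0$, Hölder estimates were proved:

- by Loeper [Lo], when $\det D^2u$ is close to a constant;
- by Le [L18, L20], when $n=2$;
- by Le [L24, Theorem 15.6] and Wang [W], under extra integrability of $D^2u$ or of $(D^2u)^{1/2}F$;
- by Cui, Wang and Zhou [CWZ], when $\operatorname{div}F$ has a sign.

Gu and Le [GL] gave a unified treatment of [W] and [CWZ] using the Green's function.

To my knowledge, [CGLWZ] contains the only previous proof of Theorems A and B for $n\ge3$. Its core is an integral bound for the gradient of the Green's function of $L$. That bound uses the Green's function theory of [L24, Chapter 14], a theorem from [GL] that localizes its superlevel sets in sections, and a decay estimate for the Hessian mass of sections. These are combined by a summation over level bands. The global theorem uses boundary versions of these tools and a special barrier.

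### What is new

The theorems are not new, apart from the harmless inclusion of $p=1$. The contribution is a simpler proof.

1. All of the Green's function analysis is replaced by the maximum principle in Proposition 3. Its proof uses no sections, no Harnack inequality and no upper bound on $\det D^2u$. It applies on arbitrary open subsets, so one statement serves both theorems.
2. At the boundary, an affine function suffices as a barrier.
3. Like [CGLWZ], we use two classical estimates for the homogeneous equation. Section 5 shows that these also follow from our two elementary lemmas. With that section included, the only Monge–Ampère theory needed for Theorem A is Caffarelli's interior theory for $u$ itself.

Truncation arguments for degenerate equations go back to [St, MS]. When level sets are measured with Lebesgue measure, they require high integrability of $D^2u$, which (1) does not provide. We measure level sets with $\Delta u\,dx$ instead. This measure satisfies a Sobolev-type inequality because its density is the divergence of the Hölder continuous field $Du$.

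Theorem A is proved in Sections 2 and 3, and Theorem B in Section 4. No result of [CGLWZ] is used.

## 2. The maximum principle

Put $d\mu=\Delta u\,dx$. Every eigenvalue of $D^2u$ is at most $\Delta u$. This fact and the arithmetic–geometric mean inequality give
$$U\xi\cdot\xi\ge\frac{\lambda|\xi|^2}{\Delta u},\qquad \mu(E)\ge n\lambda^{1/n}|E|. \tag{2}$$

The first lemma is an elementary relative of the classical trace inequalities for measures [Mz, §1.4].

**Lemma 1.** *Let $V\subset\mathbb R^n$ be open and $0<\alpha\le1$. Let $X\in C^1(V;\mathbb R^n)$ satisfy $|X(x)-X(y)|\le M|x-y|^\alpha$ for all $x,y\in V$. Then every $\varphi\in W^{1,1}(V)$ with compact support satisfies*
$$\int\varphi\operatorname{div}X\,dx\le C(n)\,M\,|\{\varphi\ne0\}|^{\alpha/n}\int|D\varphi|\,dx.$$

*Proof.* Let $r=|\{\varphi\neq0\}|^{1/n}$, which we may assume positive. The Hölder and Sobolev inequalities give
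$$\int|\varphi|\le r\|\varphi\|_{L^{n/(n-1)}}\le Cr\int|D\varphi|.$$
Extend each component of $X$ to $\mathbb R^n$ by $\inf_{y\in V}(X_i(y)+M|x-y|^\alpha)$, which keeps its Hölder bound. Let $X_r$ be the mollification of $X$ at scale $r$. Then $|X-X_r|\le CMr^\alpha$ and $|DX_r|\le CMr^{\alpha-1}$. Hence
$$\int\varphi\operatorname{div}X=\int(X_r-X)\cdot D\varphi+\int\varphi\operatorname{div}X_r\le CMr^\alpha\int|D\varphi|.\qquad\square$$

**Lemma 2 (Stampacchia).** *Let $\kappa>0$ and $K\ge0$. Let $\psi:[k_0,\infty)\to[0,\infty)$ be nonincreasing, with*
$$(l-k)\psi(l)\le K\psi(k)^{1+\kappa}\qquad\text{for } l>k\ge k_0.$$
*Then $\psi(k)=0$ for $k>k_0+C(\kappa)K\psi(k_0)^\kappa$.*

*Proof.* We may assume $K\psi(k_0)>0$. Put $k_{j+1}=k_j+2K(2^{-j}\psi(k_0))^\kappa$. By induction, $\psi(k_j)\le2^{-j}\psi(k_0)$. The levels $k_j$ increase to $k_0+C(\kappa)K\psi(k_0)^\kappa$. $\square$

Given a Hölder exponent $\alpha\in(0,1]$ for $Du$, we write from now on
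$$\delta=\frac{\alpha}{3n},\qquad s=\frac1\delta .$$

**Proposition 3.** *Let $V\subset\Omega$ be bounded and open, with $[Du]_{C^\alpha(V)}\le M$ and $\mu(V)<\infty$. Let $w\in W^{1,2}_{\rm loc}(V)\cap C(\overline V)$ solve $Lw=\operatorname{div}F$, where $F\in L^s(V,\mu)$. Then*
$$\sup_Vw\le\max_{\partial V}w+C(n,\lambda,\alpha)\,M\,\mu(V)^\delta\,|V|^\delta\,\|F\|_{L^s(V,\mu)}.$$

*Proof.* Fix $k_0>\max_{\partial V}w$. For $k\ge k_0$ put
$$A_k=\{w>k\},\qquad \varphi=(w-k)_+,\qquad \zeta=\frac{|D\varphi|}{\Delta u}.$$
The function $\varphi$ has compact support in $V$, so we may test the equation with it. By (2),
$$\lambda\int\zeta^2\,d\mu\le\int UD\varphi\cdot D\varphi\,dx=\int F\cdot D\varphi\,dx\le\int_{A_k}|F|\,\zeta\,d\mu.$$
Thus $\|\zeta\|_{L^2(\mu)}\le\lambda^{-1}\|F\|_{L^2(A_k,\mu)}$. Hölder's inequality, used twice, gives
$$\int|D\varphi|\,dx=\int_{A_k}\zeta\,d\mu\le\lambda^{-1}\|F\|_{L^s(V,\mu)}\,\mu(A_k)^{1-\delta}.$$

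Now apply Lemma 1 with $X=Du$. By (2), we have $|A_k|^{\alpha/n}=|A_k|^{3\delta}\le C|V|^\delta\mu(A_k)^{2\delta}$. So for $l>k$,
$$(l-k)\,\mu(A_l)\le\int\varphi\,\Delta u\,dx\le CM|V|^\delta\|F\|_{L^s(V,\mu)}\,\mu(A_k)^{1+\delta}.$$
Apply Lemma 2 to $\psi(k)=\mu(A_k)$, and note that an open set of $\mu$-measure zero is empty. Finally let $k_0\downarrow\max_{\partial V}w$. $\square$

## 3. The interior estimate

It remains to compare $v$ with solutions of the homogeneous equation. This step is standard; compare [L24, Theorem 15.6] and [CGLWZ, §4].

### Classical facts

We use two facts from Caffarelli's theory [C]. See [L24, Lemma 5.6, Corollary 5.22 and Theorem 5.30]. The constants $c,C,\alpha$ are universal.

**(S1)** If $S(x,h)\Subset\Omega$, then $C^{-1}h^{n/2}\le|S(x,h)|\le Ch^{n/2}$.

**(S2)** If $S_{4h_0}\Subset\Omega$, then $[Du]_{C^\alpha(S_{2h_0})}\le M(n,\lambda,\Lambda,h_0,\operatorname{diam}S_{4h_0})$. Moreover, $S(x,ch_0)\Subset S_{2h_0}$ for $x\in S_{3h_0/2}$, and $S(x,ch_0)\Subset S_{3h_0/2}$ for $x\in S_{h_0}$.

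We also use the following estimates from the Caffarelli–Gutiérrez theory. See [CG], [L24, Chapter 12] and [CWZ, §2]. Section 5 gives an independent proof.

**(H)** There are universal $C$ and $\tau,\theta\in(0,1)$ such that the following holds. If $S=S(x,h)\Subset\Omega$ and $H\in W^{1,2}(S)\cap C(\overline S)$ solves $LH=0$, then
$$|H(x)|\le\frac C{|S|}\int_S|H|,\qquad \operatorname*{osc}_{S(x,\tau h)}H\le\theta\operatorname*{osc}_SH.$$

Finally, $L$ is uniformly elliptic on compact subsets of $\Omega$. So if $F\in L^s$ with $s>n$, weak solutions of $Lv=\operatorname{div}F$ are continuous. On a convex open set $S\Subset\Omega$ there is also a solution in $W^{1,2}_0(S)\cap C(\overline S)$ that vanishes on $\partial S$. See [GT, Theorems 8.3, 8.24 and 8.29]. We use these facts only qualitatively.

### Comparison on sections

Let $G\subset\Omega$ be bounded, open and convex. Suppose that
$$[Du]_{C^\alpha(G)}\le M,\qquad N:=\|F\|_{L^s(G,\mu)}<\infty .$$
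By (2), $F\in L^s(G)$, and $s>n$. In this subsection $C$ depends only on $n,\lambda,\Lambda,\alpha,M$ and an upper bound for $\operatorname{diam}G$.

Fix $x_1\in G$. The divergence theorem, applied to $Du-Du(x_1)$, gives
$$\mu(G)\le M(\operatorname{diam}G)^\alpha\,\mathcal H^{n-1}(\partial G)\le C. \tag{3}$$
Proposition 3 therefore yields
$$\sup_Vw\le\max_{\partial V}w+CN|V|^\delta \tag{4}$$
whenever $V\subset G$ is open and $w\in W^{1,2}_{\rm loc}(V)\cap C(\overline V)$ solves $Lw=\pm\operatorname{div}F$.

**Lemma 4.** *Let $v\in W^{1,2}_{\rm loc}(G)$ solve $Lv=\operatorname{div}F$, and let $S(x,r)\Subset G$. Then*
$$|v(x)|\le C\big(r^{-n/2}\|v\|_{L^1(S(x,r))}+N\big). \tag{5}$$
*Moreover, there is $\gamma=\gamma(n,\lambda,\Lambda,\alpha)\in(0,1)$ such that for all $y\in G$,*
$$|v(x)-v(y)|\le C\Big(\sup_{S(x,r)}|v|+|v(y)|+N\Big)\Big(\frac{|x-y|}r\Big)^\gamma. \tag{6}$$

*Proof.* For $0<h\le r$, write $v=H+w$ in $S=S(x,h)$, where $Lw=\operatorname{div}F$ in $S$ and $w=0$ on $\partial S$. Then $LH=0$. By (4) and (S1),
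$$\sup_S|w|\le CNh^{\alpha/6}. \tag{7}$$
Also $r\le C$ by (S1). Taking $h=r$ and using the first estimate in (H), we obtain (5).

Let $\omega(h)=\operatorname{osc}_{S(x,h)}v$. The second estimate in (H) gives
$$\omega(\tau h)\le\theta\,\omega(h)+4\sup_S|w|\le\theta\,\omega(h)+CN(h/r)^{\alpha/6}.$$
Choose $\gamma\in(0,\alpha/6]$ with $\tau^\gamma>\theta$. Induction gives $\omega(\tau^jr)\le C(\omega(r)+N)\tau^{j\gamma}$. Since $\omega$ is monotone,
$$\omega(h)\le C(\omega(r)+N)(h/r)^\gamma\qquad\text{for }0<h\le r.$$

For $y\in G\setminus\{x\}$ we have
$$u(y)-u(x)-Du(x)\cdot(y-x)\le M|x-y|^{1+\alpha}<C|x-y|=:h,$$
so $y\in S(x,h)$. If $h\le r$, the bound on $\omega(h)$ gives (6). If $h>r$, then $|x-y|/r\ge1/C$ and (6) is trivial. $\square$

**Proof of Theorem A.** Take $G=S_{2h_0}$ and $r=ch_0$, with $\alpha,M,c$ from (S2). By (3), $N\le C\|F\|_{L^\infty(G)}$. Applying (5) at each $x\in S_{3h_0/2}$ gives
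$$\sup_{S_{3h_0/2}}|v|\le C\big(\|v\|_{L^1(G)}+\|F\|_{L^\infty(G)}\big).$$
For $x,y\in S_{h_0}$ we have $S(x,r)\subset S_{3h_0/2}$. Hence (6) gives the same bound for $[v]_{C^\gamma(S_{h_0})}$. Finally, $\|v\|_{L^1(G)}\le C\|v\|_{L^p(G)}$, and $\gamma$ is universal because $\alpha$ is. $\square$

## 4. The global estimate

Under the hypotheses of Theorem B, $u$ separates quadratically from its tangent planes on $\partial\Omega$ [L24, Proposition 4.7]. The boundary theory of the Monge–Ampère equation then gives three facts about $u$, all of which are also used in [CGLWZ]. With $d(x)=\operatorname{dist}(x,\partial\Omega)$, they are
$$[Du]_{C^\alpha(\Omega)}\le M,\qquad \|\Delta u\|_{L^{1+\varepsilon}(\Omega)}\le M,\qquad S(x,c\,d(x)^2)\Subset\Omega\ \text{ for all }x\in\Omega. \tag{8}$$
Here $\alpha,\varepsilon>0$ are universal, while $M$ and $c$ depend on the data listed in Theorem B. See [L24, Theorem 9.5], [L24, Theorem 10.1] and [LS, Proposition 3.2], respectively.

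**Proof of Theorem B.** Take $G=\Omega$ and $q_b=s(1+\varepsilon)/\varepsilon$. By linearity we may assume $\|g\|_{C^\sigma}+\|F\|_{L^q}\le1$. Hölder's inequality and (8) give
$$N^s=\int_\Omega|F|^s\Delta u\,dx\le\|F\|_{L^{q_b}}^s\|\Delta u\|_{L^{1+\varepsilon}}\le C.$$
Then (4), with $V=\Omega$, gives $|v|\le C_0$.

*Boundary points.* Let $z\in\partial\Omega$, and choose $z_0$ with $\Omega\subset B_R(z_0)$ and $|z-z_0|=R$. Put $\ell(x)=2(x-z)\cdot(z_0-z)$. Expanding $|x-z_0|^2\le R^2$ shows that
$$|x-z|^2\le\ell(x)\le2R|x-z|\qquad\text{on }\overline\Omega.$$
Also $L\ell=0$, since $U$ is divergence-free.

For $t>0$, let $V=\Omega\cap B_t(z)$ and
$$w=\pm(v-v(z))-2C_0t^{-2}\ell.$$
Then $Lw=\pm\operatorname{div}F$. We have $w\le t^\sigma$ on $\partial V\cap\partial\Omega$ and $w\le0$ on $\partial V\cap\partial B_t(z)$. By (4),
$$|v(x)-v(z)|\le t^\sigma+Ct^{\alpha/3}+Ct^{-2}|x-z|\qquad\text{for }x\in V.$$
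If $|x-z|<1$, take $t=|x-z|^{1/3}$. Otherwise use $|v|\le C_0$. With $\beta=\frac13\min\{\sigma,\alpha/3\}$, we obtain
$$|v(x)-v(z)|\le C|x-z|^\beta\qquad\text{for }x\in\Omega,\ z\in\partial\Omega. \tag{9}$$

*Arbitrary points.* Let $x,y\in\Omega$ and $\rho=|x-y|>0$. If $d(x)\ge\rho^{1/4}$, apply (6) with $r=c\,d(x)^2\ge c\rho^{1/2}$. This gives $|v(x)-v(y)|\le C\rho^{\gamma/2}$.

If $d(x)<\rho^{1/4}$, then $x$ and $y$ both lie within distance $C\rho^{1/4}$ of one boundary point. So (9) gives $|v(x)-v(y)|\le C\rho^{\beta/4}$.

The theorem follows with $\gamma'=\min\{\gamma/2,\beta/4\}$. $\square$

## 5. Complement: a direct proof of (H)

A reader willing to quote [CG] can skip this section. We show that Lemmas 1 and 2 also give (H), by the method of De Giorgi and Moser [Mo].

The obstacle to that method is that cutoff functions produce the weight $\operatorname{tr}U$. But $\operatorname{tr}U\,dx=\Delta u^*\,dy$, where $u^*$ is the Legendre transform of $u$ and $y=Du(x)$. So Lemma 1 controls this weight too.

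Other energy approaches to the homogeneous equation are due to Maldonado [Ma], who uses Poincaré inequalities on sections, and to Rakshit and Wu [RW], whose constants depend on derivatives of $\det D^2u$. A bound for $\int\varphi^2\operatorname{tr}U$ on tori, without the small factor in (11) below, appears in [JLTT, §5.5]. The replacement of integrability of coefficients by negative-order bounds is also a theme of [AADKM].

### Normalization

In this section all constants are universal. Replacing $u$ by $|\det A|^{-2/n}u(A\,\cdot+b)$ and $H$ by $H(A\,\cdot+b)$ preserves (1), the equation $LH=0$ and the statement (H). By John's lemma we may therefore assume that $S=S(x,h)$ lies between concentric balls of radii $1$ and $n$.

For such a section, Caffarelli's estimates say that $h$ and $\operatorname{dist}(x,\partial S)$ are comparable to $1$. They also say that, for $y,z$ in a ball of universal radius about $x$,
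$$|Du(z)-Du(y)|\le C|z-y|^\alpha,\qquad u(z)-u(y)-Du(y)\cdot(z-y)\ge c|z-y|^{1+1/\alpha}. \tag{10}$$
See [C] and [L24, Chapter 5]. The second inequality is the power bound for the diameter of a section in terms of its height; see [G, Theorem 3.3.8] and [L17, Lemma 8.7].

After a translation and a universal dilation, we may assume that $x=0$, that $B_1\Subset S\subset B_C$, and that (10) holds in $B_1$. The second inequality in (10) has two consequences. First, $S(0,\tau h)\subset B_{1/4}$ for a universal $\tau$. Second, by convexity, $|z-y|\le C|Du(z)-Du(y)|^\alpha$ in $B_1$.

Put
$$dm=(\Delta u+\operatorname{tr}U)\,dx,\qquad \mathcal E(\varphi)=\int UD\varphi\cdot D\varphi\,dx.$$
Both $\Delta u$ and $\operatorname{tr}U$ are at most $\det(I+D^2u)$. This is the Jacobian of the injective map $x\mapsto x+Du(x)$, which sends $B_1$ to a set of diameter at most $C$. Hence $m(B_1)\le C$.

### Step 1: a weighted inequality

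We claim that every $\varphi\in W^{1,2}(B_1)$ with compact support satisfies
$$\int\varphi^2\,dm\le Ca^2\,\mathcal E(\varphi),\qquad\text{where } a=|\{\varphi\ne0\}|^{3\delta}. \tag{11}$$
Apply Lemma 1 to $\varphi^2$ with $X=Du$. By (2) and the Cauchy–Schwarz inequality,
$$\int\varphi^2\Delta u\le Ca\int|\varphi||D\varphi|\le Ca\Big(\int\varphi^2\Delta u\Big)^{1/2}\mathcal E(\varphi)^{1/2}.$$

Next apply Lemma 1 on $Du(B_1)$, with $X=(Du)^{-1}$, to the function $\varphi^2\circ X$. Under the substitution $y=Du(x)$ we have
$$dy\le\Lambda\,dx,\qquad \operatorname{div}X\,dy=\operatorname{tr}U\,dx,\qquad |D_y(\varphi\circ X)|\,dy=|UD\varphi|\,dx.$$
Since $|U\xi|^2\le(\operatorname{tr}U)\,U\xi\cdot\xi$, we get
$$\int\varphi^2\operatorname{tr}U\le Ca\int|\varphi||UD\varphi|\le Ca\Big(\int\varphi^2\operatorname{tr}U\Big)^{1/2}\mathcal E(\varphi)^{1/2}.$$
The two bounds prove (11).

### Step 2: local boundedness

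Let $f\in W^{1,2}(B_1)$ be continuous and nonnegative, with $Lf\ge0$ weakly. We claim that
$$\sup_{B_{1/4}}f\le CJ,\qquad\text{where } J=\int_{B_{1/2}}f\,dx. \tag{12}$$
We may assume $J>0$. Let $\Phi(r)=\sup_{B_r}f$ and $\frac14\le r<r'\le\frac12$. Choose $\eta\in C_c^\infty(B_{r'})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $|D\eta|\le2/(r'-r)$.

For $k>0$ put $A_k=\{\eta f>k\}$ and $\varphi=(\eta f-k)_+$. Testing with $\eta\varphi$ gives
$$0\ge\int UDf\cdot D(\eta\varphi)=\int_{A_k}U(D\varphi-fD\eta)\cdot\Big(D\varphi+\frac\varphi\eta D\eta\Big).$$
On $A_k$ we have $0\le\varphi/\eta\le f$. So Young's inequality yields
$$\mathcal E(\varphi)\le3\int_{A_k}f^2\,UD\eta\cdot D\eta\le\frac{12\,\Phi(r')^2}{(r'-r)^2}\,m(A_k).$$

Let $\psi(k)=m(A_k)^{1/2}$ and $l>k\ge k_0>0$. We have $|A_k|\le J/k_0$, and $|A_k|\le C\psi(k)^2$ by (2). Hence (11) gives
$$(l-k)\psi(l)\le\frac{C\Phi(r')}{r'-r}|A_k|^{3\delta}\psi(k)\le\frac{C\Phi(r')}{r'-r}\Big(\frac J{k_0}\Big)^\delta\psi(k)^{1+4\delta}.$$
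Since $\psi\le C$, Lemma 2 gives
$$\Phi(r)\le k_0+\frac{C\Phi(r')}{r'-r}\Big(\frac J{k_0}\Big)^\delta.$$
Take $k_0=C_1(r'-r)^{-s}J$ with $C_1$ large. Then
$$\Phi(r)\le2^{-s-1}\Phi(r')+C_1(r'-r)^{-s}J.$$
Iterating along $r_j=\frac12-2^{-j-2}$ gives
$$\Phi(\tfrac14)\le2^{-j(s+1)}\Phi(\tfrac12)+CJ\sum_{i<j}2^{-i}.$$
Since $\Phi(\frac12)<\infty$, letting $j\to\infty$ proves (12).

A convex Lipschitz function of a solution is a subsolution. Taking $f=|H|$ in (12) proves the first estimate in (H).

### Step 3: oscillation decay

We may assume $\inf_SH=0$ and $\sup_SH=1$. Replacing $H$ by $1-H$ if necessary, we may also assume that $H\ge\frac12$ on at least half of $B_{1/2}$.

Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. For $t>0$, test $LH=0$ with $\eta^2/(H+t)$. The Cauchy–Schwarz inequality gives
$$\int\eta^2\,\frac{UDH\cdot DH}{(H+t)^2}\le4\,\mathcal E(\eta)\le Cm(B_1)\le C.$$
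The function $f=(-\log(2H+2t))_+$ is a subsolution, and it vanishes on at least half of $B_{1/2}$. By (12), the ordinary $W^{1,1}$ Poincaré inequality, and (2),
$$\sup_{B_{1/4}}f\le C\int_{B_{1/2}}|Df|\le C\mu(B_1)^{1/2}\Big(\int_{B_{1/2}}UDf\cdot Df\Big)^{1/2}\le C.$$
Letting $t\to0$ gives $H\ge c>0$ on $B_{1/4}\supset S(0,\tau h)$. This is the second estimate in (H), with $\theta=1-c$. $\square$
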